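\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Ga{\Gamma}
\def\de{\delta}
\def\al{\alpha}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\title{Linear completely regular codes have bounded minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing conjecture that a completely regular code in a Hamming
graph with more than two codewords cannot have large minimum distance. We prove
this for linear codes, and more generally additive codes, over each finite
field. A binary linear completely regular code with more than two codewords has
minimum distance less than $10^5$. Over $\F_q$ with $q\geq3$ the bound is $10^5$
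times the number of primes dividing $q-1$. There is no restriction on the
length, the covering radius or the automorphism group.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the number of errors that a completely regular code can
correct. Delsarte \cite{Delsarte} introduced these codes in 1973 as a
generalisation of perfect codes, but examples with large minimum distance have
proved very hard to find. This shortage motivated the work of Liebler and
Praeger \cite{LP} and of Neunh\"offer and Praeger \cite{NP} on
neighbour-transitive codes in Johnson graphs, where regularity is required only
close to the code and large minimum distances do occur. Our aim is to show that,
for linear codes in Hamming graphs, the shortage is unavoidable.

The \emph{Hamming graph} $H(n,q)$ has vertex set $\F_q^n$, two words being
adjacent if they differ in exactly one position. A \emph{code} is a set $\Ga$ of
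vertices, and is \emph{additive} if it is a subgroup of $\F_q^n$; thus linear
codes are additive. The \emph{minimum distance} $\de=\de(\Ga)$ is the least
distance between two distinct codewords, and the \emph{covering radius} $\rho$
is the greatest distance of a vertex from $\Ga$. The code is \emph{completely
regular} if there are integers $b_i,c_i$ such that every vertex at distance $i$
from $\Ga$ has exactly $b_i$ neighbours at distance $i+1$, and exactly $c_i$
neighbours at distance $i-1$, from $\Ga$. This is equivalent to Delsarte's
definition, see \cite{Neumaier}.

Neumaier \cite{Neumaier} conjectured in 1992 that the extended binary Golay code
is the only completely regular code with more than two codewords and $\de\geq8$.
Borges, Rif\`a and Zinoviev \cite{BRZ08} found a second example with $\de=8$,
the even half of the binary Golay code. The conjecture now reads that there is
no example with $\de>8$, see \cite[Section 1]{Survey}. It has been verified for
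special covering radii and under strong symmetry assumptions, as we describe in
Subsection~\ref{sub:progress}. To our knowledge no bound on $\de$ independent of
the length was available in general, even for binary linear codes. Our main
result provides one. We write $\omega(a)$ for the number of distinct primes
dividing $a$.

\begin{theorem}\label{main}
Let $\Ga$ be an additive completely regular code in $H(n,q)$ with more than two
codewords. Then
\[
\de(\Ga)<10^5\max\{1,\omega(q-1)\}.
\]
In particular $\de(\Ga)<10^5$ if $q\leq5$, and $\de(\Ga)<10^5\log_2q$ for all $q$.
\end{theorem}

The binary repetition codes show that codes with two codewords must be excluded.
We have not tried to optimise the constant. The following subsections set up the
proof and explain the ideas behind it.

\subsection{Summary of the concepts}\label{sub:concepts}

Let $q$ be a power of the prime $p$, and let $\Ga\neq0$ be an additive
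completely regular code in $H(n,q)$ with $\de\geq3$. Put
\[
G=\F_q^n/\Ga,\qquad k=n(q-1),\qquad m=\lfloor\de/2\rfloor .
\]
We use the same letter for a word and its image in $G$, and we call the $k$
words of weight one \emph{steps}. The \emph{coset graph} is the Cayley graph of
$G$ with respect to the steps. The distance $|x|$ from $0$ to $x$ in this graph
is the least weight of a word in the coset $x$. Put
\[
G_i=\{x\in G: |x|=i\},\qquad k_i=|G_i|,\qquad B_i=G_0\cup\dots\cup G_i .
\]
Complete regularity says precisely that the coset graph is distance-regular,
with diameter $\rho$ and intersection numbers $b_i,c_i$. We use the following
standard consequences \cite[Section 4.1]{BCN}. We have $k_{i-1}b_{i-1}=k_ic_i$.
The number of vertices at prescribed distances from two given vertices depends
only on the distance between the two. The distance-$i$ matrix $A_i$ is a
polynomial of degree $i$ in the adjacency matrix $A$, and $A$ has exactly
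$\rho+1$ distinct eigenvalues.

A word $x$ of weight at most $m$ has $|x|=\wt(x)$, so $\rho\geq m$. On the other
hand, a word $x$ obtained by retaining $m+1$ non-zero entries of a codeword of
weight $\de$ has $|x|\leq\de-m-1\leq m$. Hence
\begin{equation}\label{eq:bm}
b_m<(n-m)(q-1).
\end{equation}

For $u\in\F_q^n$ let $\chi_u(x)=\exp(2\pi \mathrm{i}\Tr(u\cdot x)/p)$, where
$\Tr$ is the trace to $\F_p$. The \emph{dual code} $\Ga^\perp$ consists of the
$|G|$ words $u$ for which $\chi_u$ is trivial on $\Ga$. These $\chi_u$ are the
characters of $G$, and $A\chi_u=(k-q\wt(u))\chi_u$. Hence the set $W$ of weights
occurring in $\Ga^\perp$, including $0$, has size $\rho+1$. For $y\in W$ put
\[
H_y=\{u\in\Ga^\perp:\wt(u)=y\},\qquad h_y=|H_y|,\qquad Q_y=\sum_{u\in H_y}\chi_u .
\]
A function on $G$ is \emph{radial} if its value at $x$ depends only on $|x|$.
Now $Q_y/|G|$ is the projection of the indicator function of $\{0\}$ onto an
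eigenspace of $A$, and the projection map is a polynomial in $A$. Thus the $Q_y$
are radial. As they are linearly independent and $\rho+1$ in number, they form a
basis for the radial functions.

We write $(y)_j=y(y-1)\cdots(y-j+1)$. For a prime $\ell$, the \emph{$\ell$-part}
of a non-zero integer is the largest power of $\ell$ dividing it. For integers
$1\leq j\leq y$, Legendre's formula shows that
\begin{equation}\label{eq:parts}
\text{the $\ell$-parts of $\tbinom yj$, $j!$ and $(y)_j$ are at most $y$,
$2^{j-1}$ and $2^{j-1}y$, respectively.}
\end{equation}

\subsection{Codes in Johnson graphs and designs}\label{sub:designs}

It is well known (see \cite{GvT} or \cite[Section 2.2]{Survey}) that the
codewords of weight $\de$ form a \emph{$q$-ary $m$-design}. This means that, for
$i\leq m$, the number of them agreeing with a given word of weight $i$ on its
support is positive and depends only on $i$. Part (a) below is the corresponding
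standard fact for the dual code. When $q=2$ each $H_y$ is a code in the Johnson
graph $J(n,y)$; for instance, the extended Golay code gives the codes in Lines
15 and 16 of \cite[Table 1]{NP}. These constant weight codes are the main objects
in our proof.

\begin{lemma}\label{lem:design}
Suppose that $|\Ga|>2$ and $m\geq3$, and let $0\neq y\in W$.
\begin{enumerate}
\item[(a)] On any $m$ positions, a uniformly random element of $H_y$ has the
same distribution as a uniformly random word of weight $y$ in $\F_q^n$.
\item[(b)] We have $y>m$ and $y\geq n/\de$. If $q=2$ and $y\neq n$, then also
$n-y>m$.
\item[(c)] If $q=2$, then $n\geq m^2/4$.
\item[(d)] If $L$ is a prime power dividing $q-1$, then $L^m\leq q^3n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\wt(x)=i\leq m$. As $Q_y$ is radial, it is constant on the words of
weight $i$. So $Q_y(x)/h_y$ is the average of $\chi_u(x')$ over $u\in H_y$ and
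all $x'$ of weight $i$. The average over $x'$ depends only on $\wt(u)$, so we
may let $u$ range over all words of weight $y$. By symmetry we may then fix
$x'=x$. Thus the two distributions have the same Fourier transform.

(b) Suppose that $y\leq m$, or that $q=2$ and $0<n-y\leq m$. Then by (a), $H_y$
contains every word of weight $y$. Taking differences, $\Ga^\perp$ contains all
words of weight two if $q=2$, and all words of weight one if $q\geq3$. This
contradicts $|\Ga|>2$.

Now let $u\in H_y$, and choose a position $j$ and $c\in\F_q$ with
$\Tr(u_jc)\neq0$. A codeword with entry $c$ in position $j$ must be non-zero in
a second position of the support of $u$. Among such codewords of weight $\de$,
the proportion that are non-zero in any given second position is
$(\de-1)/(n-1)$. Hence $(y-1)(\de-1)\geq n-1$, which gives $y\geq n/\de$.

(c) Since $|\Ga|>2$ we have $\de<n$. Take the supports of the codewords of
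weight $\de$ that contain $m-2$ fixed positions, and delete these positions. We
obtain a $2$-design on $n-m+2$ points whose blocks are proper subsets of size at
least $m+2$, any two meeting in at most $2$ points. By Fisher's inequality there
are at least $n-m+2>m$ blocks. The union of $j=\lceil m/2\rceil$ blocks has size
at least $j(m+2)-j(j-1)\geq m^2/4$.

(d) Let $L$ be a power of the prime $\ell$, and let $|G|=p^j$, so that
$1\leq j\leq qn$. Then $|G|-1$ divides $q^j-1$. As $\ell$ divides $q-1$, the
$\ell$-part of $q^j-1$ divides $(q^2-1)j$, and so is at most $q^3n$. Since the
$h_w$ with $w\ne0$ sum to $|G|-1$, one of them has $\ell$-part at most $q^3n$.
For this $w$, by (a), the number of words in $H_w$ whose first $m$ entries are
all $1$ equals
\[
h_w\binom wm\Big/\left(\binom nm(q-1)^m\right).
\]
So $L^m$ divides $h_w\binom wm$, which is non-zero by (b). Now apply
\eqref{eq:parts}.
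\end{proof}

\subsection{The number of cosets}\label{sub:cosets}

We prove Theorem~\ref{main} by comparing the number $|G|$ of cosets with the
covering radius in two ways. An arithmetic argument shows that $|G|^{1/\rho}$ is
small, and an argument with random walks shows that it is large. The following
is proved in Section~\ref{sect:proof}.

\begin{proposition}\label{prop}
Let $\Ga$ be as in Theorem~\ref{main}, and suppose that $m\geq50000$ and
$n\geq\max\{q,m^2/4\}$. Then
\begin{enumerate}
\item[(a)] $|G|^{1/\rho}\leq35\,n^{1/100}$ if $q=2$, and
$|G|^{1/\rho}\leq2^{50}q\,n^{1/100}$ if $q\geq3$;
\item[(b)] $|G|^{1/\rho}\geq n^{1/20}$, and $|G|^{1/\rho}\geq n^{1/5}$ if
$n<m^{20}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $m\geq50000\max\{1,\omega(q-1)\}$. If $q=2$, then
Proposition~\ref{prop} applies by Lemma~\ref{lem:design}(c). It gives
$n\leq35^{25}<m^{20}$, and then $n^{19/100}\leq35$. This is false, since
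$n\geq m^2/4>6\cdot10^8$.

Let $q\geq3$, so that $q\leq(q-1)^2$. The largest prime power dividing $q-1$ is
at least $(q-1)^{1/\omega(q-1)}$, so Lemma~\ref{lem:design}(d) gives
$q^3n^2\geq(q-1)^{50000}$. In particular $n\geq q$. The same lemma now gives
$n^5\geq2^m$, whence $n\geq m^2/4$. By Proposition~\ref{prop} we have
$n\leq(2^{50}q)^{25}\leq(q-1)^{1300}$. Thus $q^3n^2\leq(q-1)^{2606}$, a
contradiction.
\end{proof}

The theorem also shows that a bounded part of the intersection array suffices to
recognise the cubes and folded cubes among distance-regular Cayley graphs of
elementary abelian $2$-groups.

\begin{corollary}
A distance-regular Cayley graph of valency $n$ on an elementary abelian
$2$-group, with $b_i=n-i$ for $0\leq i<50000$, is the $n$-cube or the folded
$n$-cube.
\end{corollary}

\begin{proof}
The graph is the coset graph of the code $\Ga\leq\F_2^n$ of relations among the
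$n$ generators. If $\Ga=0$ it is the $n$-cube. Otherwise $\Ga$ is completely
regular with $\de\geq3$, and $m\geq50000$ by \eqref{eq:bm}. Hence $|\Ga|=2$. The
non-zero codeword forms a $1$-design, so it is the all-one word.
\end{proof}

\subsection{A $p$-adic approach}\label{sub:padic}

The idea behind Proposition~\ref{prop}(a) is as follows. If $|G|$ is much larger
than $q^\rho$, then for each weight $y$, either $h_y$ is divisible by a high
power of $p$, or many other weights are $p$-adically close to $y$. So, modulo a
high power of $p$, the weight distribution of $\Ga^\perp$ is concentrated on a
few $p$-adic clusters. The same is then true of the weights of sums of two words
from a class $H_w$. However, the first $m$ moments of the latter distribution are
known, and they will turn out to be incompatible with such concentration.

The next lemma makes the first step precise. It starts from a divisibility
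condition whose case $y=0$ is familiar from the theory of perfect codes and from
Ward's bound for divisible codes \cite{Ward}. The choice of roots is in the
spirit of Bhargava's $p$-orderings \cite{Bhargava}.

\begin{lemma}\label{lem:sample}
Let $M$ be a positive integer and $r=\lfloor(\rho+1)/M\rfloor+1$. Then there are
a monic polynomial $g\in\Z[x]$ of degree $M$ and a power $P\geq1$ of $p$ such
that $P$ divides $h_yg(y)$ for all $y\in W$, and $|G|\leq q^\rho(nP)^r$.
\end{lemma}

\begin{proof}
Let $\nu$ be the $p$-adic valuation and $T=\lfloor\log_pn\rfloor$. Order $W$
lexicographically by base $p$ digits, reading from the least significant digit.
Then the elements of $W$ in any residue class modulo a power of $p$ are
consecutive. Mark the elements in places $r,2r,3r,\dots$. At most $M$ elements
are marked, so there is a monic $g$ of degree $M$, with all roots integers, that
vanishes at every marked element.

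Fix $y\in W$. The integer matrix $\prod_{y'\in W\setminus\{y\}}(A-(k-qy')I)$
commutes with translations, so it has constant diagonal. Taking its trace, we see
that
\[
|G|\ \text{ divides }\ h_y\,q^\rho\prod_{y'\in W\setminus\{y\}}(y'-y).
\]
Let $N_i$ be the number of elements of $W$ congruent to $y$ modulo $p^i$. Each
factor $y'-y$ has valuation at most $T$, so
$\nu(h_y)+\sum_{i=1}^TN_i\geq\nu(|G|/q^\rho)$. Of these $N_i$ elements at least
$\lfloor N_i/r\rfloor$ are marked. Hence
\[
\nu(h_yg(y))\geq\nu(h_y)+\sum_{i=1}^T\lfloor N_i/r\rfloor
\geq\frac{\nu(|G|/q^\rho)}{r}-T.
\]
Take $P=p^\tau$, where $\tau$ is the least non-negative integer that is at least
the right hand side.
\end{proof}

\subsection{Summary of progress with the existence problem}\label{sub:progress}

The closest earlier results for Hamming graphs concern three classes of codes
with more than two codewords. Put $e=\lfloor(\de-1)/2\rfloor$.

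\begin{enumerate}
\item[(a)] Codes with $\rho\leq e+1$. Here $e\leq3$, by the work of
Tiet\"av\"ainen \cite{Tietavainen} and Zinoviev and Leontiev \cite{ZL} on perfect
codes, and of Goethals and van Tilborg \cite{GvT,vT} on uniformly packed codes.
\item[(b)] Completely transitive codes. Borges, Rif\`a and Zinoviev \cite{BRZ01}
proved that $e\leq3$ in the binary linear case, using the classification of
multiply transitive groups. For further classification results see Bailey and
Hawtin \cite{BH}.
\item[(c)] Short codes. Gillespie \cite{Gillespie} classified the binary
completely regular codes with $\de>\max\{2,n/2\}$.
\end{enumerate}

\noindent
These results are sharp within their classes. Theorem~\ref{main} has a much
larger constant, but it covers all additive codes and its proof involves no
permutation groups. It leaves three problems open: to reduce the bound to $8$,
to remove the factor $\omega(q-1)$, and to treat codes that are not additive.
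For Johnson graphs, a proof of Delsarte's conjecture on perfect codes has
recently been given by Etzion, Zhang and Zhong \cite{EZZ}. Our method depends on
the dual code, and does not bound the minimum distance of completely regular
codes in those graphs.

\section{Proof of Proposition~\ref{prop}}\label{sect:proof}

Let $\Ga$ satisfy the hypotheses of Proposition~\ref{prop}. We prove part (a) in
Subsections~\ref{sub:binary} and~\ref{sub:qary}, and part (b) in
Subsections~\ref{sub:radius}--\ref{sub:long}. We begin with an observation
common to the two cases of part (a).

\medskip\noindent
\emph{Notation:}\quad
Put $M=1000$, and let $r,g,P$ be as in Lemma~\ref{lem:sample}. Since
$\rho\geq m\geq50000$ we have $r\leq1.03\rho/M$. Hence, for $K\geq1$,
\begin{equation}\label{eq:K}
\text{if}\quad P\leq K^Mn^4\quad\text{then}\quad
|G|^{1/\rho}\leq q\,K^{1.03}\,n^{1/100}.
\end{equation}
The $h_y$ with $y\ne0$ sum to $|G|-1$. If $q\geq3$, fix a non-zero $w\in W$ with
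$h_w$ prime to $p$. If $q=2$, then the $h_y$ with $y\neq0,n$ sum to $|G|-1$ or
$|G|-2$, and we fix $w\in W\setminus\{0,n\}$ with $h_w$ not divisible by $4$.
For a polynomial $f$ with rational coefficients, define
\[
\Lambda(f)=\sum_{u,v\in H_w}f(\wt(u+v)).
\]
Let $X$ be the weight of the sum of two independent uniformly random words of
weight $w$ in $\F_q^n$.

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item[(a)] If $f(\wt(u+v))$ is an integer for all $u,v\in H_w$, then $P$ divides
$\Lambda(gf)$.
\item[(b)] If $\deg f\leq m$, then $\Lambda(f)=h_w^2\,\E f(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $Q_w^2$ is radial, so $Q_w^2=\sum_y\lambda_yQ_y$ for some
$\lambda_y$. Comparing coefficients of characters, $\lambda_y$ is the number of
ways to write any given element of $H_y$ as $u+v$ with $u,v\in H_w$. Thus
$\Lambda(gf)=\sum_y\lambda_y\,h_yg(y)f(y)$, and each term is a multiple of $P$.

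(b) The function $f(\wt(u+v))$ is a sum of functions each of which depends on at
most $m$ positions of $u$ and $v$. Now apply Lemma~\ref{lem:design}(a).
\end{proof}

In each case we use this lemma to find an explicit non-zero multiple of $P$.

\subsection{The upper bound with $q=2$}\label{sub:binary}

Put $w'=n-w$, so that $w,w'>m>M$ by Lemma~\ref{lem:design}(b). Here $X$ is even,
and $X=2i$ with probability $\binom wi\binom{w'}i/\binom nw$. We use the
Rodrigues formula for the Hahn polynomials, in the following form. Let
\[
R(x)=\sum_{j=0}^M(-1)^j\,(x)_j\,(w'-x)_{M-j}\binom xj\binom{w-x}{M-j}.
\]
This polynomial has degree at most $2M$ and takes integer values at integers.
The identity $\binom wi(i)_j(w-i)_{M-j}=(w)_M\binom{w-M}{i-j}$, and the same
identity for $w'$, give
\[
\binom wi\binom{w'}iR(i)=\frac{(w)_M(w')_M}{M!}
\sum_{j=0}^M(-1)^j\binom Mj\binom{w-M}{i-j}\binom{w'-M}{i-j}.
\]
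Multiply by $g(2i)$, sum over $i\geq0$, and put $l=i-j$. Since
\[
\sum_j(-1)^j\binom Mjg(2l+2j)=(-2)^MM!
\quad\text{and}\quad
\sum_l\binom{w-M}l\binom{w'-M}l=\binom{n-2M}{w-M},
\]
we obtain
\[
\E\big[g(X)R(X/2)\big]=(-2)^M\,\frac{(w)_M^2\,(w')_M^2}{(n)_{2M}}\neq0 .
\]
The weights $\wt(u+v)$ are even and $3M\leq m$. So by Lemma~\ref{lem:Lambda},
$h_w^2$ times this number is an integer multiple of $P$. As $2^M$ divides
$(n)_{2M}$, it follows from \eqref{eq:parts} that
$P\leq4(2^{M-1}n)^4\leq16^Mn^4$. Since $2\cdot16^{1.03}<35$, the required bound
follows from \eqref{eq:K}.

\subsection{The upper bound with $q\geq3$}\label{sub:qary}

In place of a Rodrigues formula we use a recurrence for the distribution of $X$.
Put $a=q-2$. In a position where both random words are non-zero, their entries
cancel with probability $1/(q-1)$. Conditioning on the number $i$ of such
positions gives
\[
\binom nw\E z^X=z^{2w}F(\zeta),\quad\text{where}\quad
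F(\zeta)=\sum_i\binom wi\binom{n-w}{w-i}\zeta^i,\quad
\zeta=\frac{1+az}{(q-1)z^2}.
\]
Let $D_\zeta=\zeta\,d/d\zeta$ and $D=z\,d/dz$. Comparing coefficients shows that
$D_\zeta(D_\zeta+n-2w)F=\zeta(D_\zeta-w)^2F$. Substitute
$D_\zeta=-\frac{1+az}{2+az}D$ and multiply by $(q-1)z^2(2+az)^3/(1+az)$. Then
$F$, as a function of $z$, is annihilated by the operator
\begin{multline*}
\big((q-1)z^2-1-az\big)\big((1+az)(2+az)D^2+azD\big)\\
-\big((n-2w)(q-1)z^2+2w(1+az)\big)(2+az)^2D-w^2(2+az)^3 .
\end{multline*}
Replacing $D$ by $D-2w$ gives an operator $\sum_{j=0}^4z^j\al_j(D)$ that
annihilates $\E z^X$. Here each $\al_j\in\Z[x]$ has degree at most $2$, and
\[
\al_0(x)=-2x^2,\qquad \al_4(x)=c\,(2w-x)(n-x),\quad\text{where } c=(q-1)(q-2)^2 .
\]
Applying $f(D)$ and setting $z=1$, we get $\E\sum_j\al_j(X)f(X+j)=0$ for every
polynomial $f$. So by Lemma~\ref{lem:Lambda}(b),
\begin{equation}\label{eq:rec}
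\sum_{j=0}^4\Lambda\big(\al_j(x)f(x+j)\big)=0\qquad\text{whenever }\deg f\leq m-2 .
\end{equation}

Call a polynomial in $\Z[x]$ \emph{null} if $P$ divides $\Lambda(f)$ for each of
its multiples $f$ in $\Z[x]$ of degree at most $m$. By
Lemma~\ref{lem:Lambda}(a), $g$ is null. Put $g_-(x)=g(x)g(x-1)g(x-2)g(x-3)$. We
claim that
\[
f_J(x)=g_-(x-J)\prod_{0\leq i<J}\al_0(x-i)
\]
is null for every $J\geq-3$. If $J\leq0$, then the product is empty and $g$
divides $f_J$. Let $J\geq1$. A multiple of $f_J$ of degree at most $m$ has the
form $\al_0f$, where $\deg f\leq m-2$ and $f(x+j)$ is a multiple of $f_{J-j}$
for $1\leq j\leq4$. So the claim follows from \eqref{eq:rec} by induction.

Put $N=4M$. By the claim, $2^N(x)_N^2\,g_-(x-J)$ is null for $0\leq J\leq N$.
Since $g_-$ is monic of degree $N$, we have
$\sum_J(-1)^J\binom NJg_-(x-J)=N!$. Hence
\begin{equation}\label{eq:left}
P\ \text{ divides }\ N!\,2^N\Lambda\big((x)_N^2\,f(x)\big)
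\qquad\text{for all } f\in\Z[x] \text{ with }\deg f\leq m-3N.
\end{equation}
We repeat this from the other end of the recurrence. Replacing $f(x)$ by
$f(x-4)$ turns \eqref{eq:rec} into $\sum_j\Lambda(\al_{4-j}(x)f(x-j))=0$. With
$g_+(x)=g(x)g(x+1)g(x+2)g(x+3)$, the same induction shows that
$g_+(x+J)\prod_{0\leq i<J}\al_4(x+i)$ is null for $J\geq-3$. So, for $f$ as in
\eqref{eq:left},
\begin{equation}\label{eq:right}
P\ \text{ divides }\ N!\,c^N\Lambda\big((2w-x)_N(n-x)_N\,f(x)\big).
\end{equation}

For an integer $y$, Vandermonde's identity
$(y)_{2N}=\sum_i\binom{2N}i(x)_i(y-x)_{2N-i}$ shows that
\[
(y)_{2N}=(x)_N\,U_y(x)+(y-x)_N\,V_y(x)
\]
for some $U_y,V_y\in\Z[x]$ of degree at most $N$. Multiply together four of these
equations, with $y=2w,2w,n,n$. A term of the product with at least two factors
of the first kind is a multiple of $(x)_N^2$. Every other term has at least
three factors of the second kind, so is a multiple of $(2w-x)_N(n-x)_N$. In both
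cases the cofactor has degree at most $6N\leq m-3N$. Since $\Lambda(1)=h_w^2$,
we conclude from \eqref{eq:left} and \eqref{eq:right} that $P$ divides
\[
N!\,(2c)^N\,(2w)_{2N}^2\,(n)_{2N}^2\,h_w^2 .
\]
This integer is non-zero because $n\geq w>m>2N$. The $p$-part of $2c$ is at most
$8$, and $h_w$ is prime to $p$. So by \eqref{eq:parts},
$P\leq2^N8^N(2^{2N}n)^4=2^{48M}n^4$. By \eqref{eq:K}, this completes the proof of
part (a).

\subsection{The covering radius}\label{sub:radius}

Let $t$ be the least integer with $|B_t|>|G|/2$. Then $B_t+B_t=G$, so
$t\leq\rho\leq2t$. By Lemma~\ref{lem:design}(b), the second largest eigenvalue
$\theta$ of $A$ satisfies $k-\theta\geq qn/\de\geq k/\de$. The number of edges
leaving a set $B\subseteq G$ is at least $(k-\theta)|B|(1-|B|/|G|)$, see
\cite{AM}. Therefore, for $i<t$,
\begin{equation}\label{eq:expand}
b_ik_i\geq\frac{k|B_i|}{2\de},\qquad\text{and so}\qquad
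b_i\geq\frac k{2\de}\quad\text{and}\quad|B_i|\leq2\de k_i .
\end{equation}

Define $\psi(0)=0$ and $\psi(i+1)=\psi(i)+k|B_i|/(b_ik_i)$ for $0\leq i<\rho$,
and write $\psi(x)$ for $\psi(|x|)$ when $x\in G$. This is the expected time
taken by a random walk from $0$ to reach $G_i$; compare \cite{Biggs}. Each
increment of $\psi$ is at least $1$, and by \eqref{eq:expand} we have
$0\leq\psi\leq2\de t$ on $B_t$. If $|x|=i<\rho$ then, with $B_{-1}=\emptyset$,
\[
(A\psi)(x)-k\psi(x)=\frac{k|B_i|}{k_i}-\frac{k|B_{i-1}|}{k_i}=k .
\]
It follows that, whenever $|x|+j\leq\rho$,
\begin{equation}\label{eq:psi}
(A^j\psi)(x)=k^j\big(\psi(x)+j\big)\qquad\text{and}\qquad
(A_j\psi)(x)=k_j\big(\psi(x)+\psi(j)\big).
\end{equation}
Indeed, the first equation follows by induction. Since $A_j$ is a polynomial of
degree $j$ in $A$ with row sums $k_j$, it implies that $A_j\psi-k_j\psi$ is
constant on $B_{\rho-j}$, and the constant is found by taking $x=0$.

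The proof of the next lemma uses the orthogonality underlying Hoeffding's
decomposition of symmetric statistics \cite{Hoeffding}.

\begin{lemma}\label{lem:t}
We have $t\leq(m+1)\,n^{7/m}$.
\end{lemma}

\begin{proof}
We may assume that $t>m+1$. Put $\beta=b_m/((n-m)(q-1))$. If we take any word of
weight $m$ and add a random step in a position outside its support, then the
result lies in $G_{m+1}$ with probability $\beta$, and otherwise lies in $B_m$.
We have $0<\beta<1$, because $m<\rho$ and by \eqref{eq:bm}. As $\beta$ has
denominator at most $k$, this gives $\beta(1-\beta)\geq1/(2k)$.

Let $s_1,\dots,s_t$ be independent uniformly random steps. For each
$(m+1)$-subset $I$ of $\{1,\dots,t\}$, put $s_I=\sum_{i\in I}s_i$. The steps
$s_i$ with $i\in I$ are in distinct positions with probability
\[
\gamma=\prod_{i=1}^m(1-i/n)\geq\exp\big(-m(m+1)/n\big)\geq\exp(-5)>1/150 .
\]
When the positions are distinct, let $Z_I=1-\beta$ if $|s_I|=m+1$, and
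$Z_I=-\beta$ otherwise. When they are not distinct, let $Z_I=0$. For each
$i\in I$, the mean of $Z_I$ over $s_i$, with all the other steps fixed, is zero.
Hence the $Z_I$ have mean zero and are pairwise orthogonal. Also
$\E Z_I^2=\gamma\beta(1-\beta)$.

Let $Y=\psi(s_1+\dots+s_t)$. By \eqref{eq:psi}, the conditional expectation of
$Y$ given the $s_i$ with $i\in I$ is $\psi(s_I)+t-m-1$. Therefore
\[
\E[YZ_I]=\E[\psi(s_I)Z_I]\geq\gamma\beta(1-\beta)\big(\psi(m+1)-\psi(m)\big)
\geq\gamma\beta(1-\beta).
\]
Bessel's inequality gives
$(2\de t)^2\geq\E Y^2\geq\binom t{m+1}\gamma\beta(1-\beta)$. Since $k\leq n^2$,
and $\de$, $t$ and $1200$ are all at most $n$, we obtain
\[
\Big(\frac t{m+1}\Big)^{m+1}\leq\binom t{m+1}\leq1200\,k\de^2t^2\leq n^7 .
\qedhere
\]
\end{proof}

\subsection{The lower bound with $n<m^{20}$}\label{sub:short}

Here Lemma~\ref{lem:t} gives $\rho\leq2(m+1)m^{140/m}\leq2.1(m-1)$, since
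$m\geq50000$. Distinct words of weight $m-1$ lie in distinct cosets, and
$m\leq2\sqrt n$, so
\[
|G|\geq\binom n{m-1}\geq(n/m)^{m-1}\geq(\sqrt n/2)^{m-1}.
\]
As $n>2^{13}$, it follows that $|G|^{1/\rho}\geq(\sqrt n/2)^{1/2.1}\geq n^{1/5}$.

\subsection{The lower bound with $n\geq m^{20}$}\label{sub:long}

Here we show that the spheres $G_i$ grow rapidly for $1\leq i\leq t/2$. Fix such
an $i$ and some $x\in G_i$, and put $\sigma=k_i/k_{i-1}=b_{i-1}/c_i$ and
$\sigma'=\max\{\sigma,1\}$. By \eqref{eq:expand}, both $b_i$ and $c_i$ are at
least $k/(2\de\sigma')$.

Each position carries $q-1$ steps. No position carries steps $s,s'$ with
$|x+s|=i+1$ and $|x+s'|=i-1$, since $x+s$ and $x+s'$ would be adjacent. So there
are sets $S^+$ and $S^-$ of steps, of the same size $l\geq n/(2\de\sigma')$, such
that $|x+s|=i\pm1$ for $s\in S^\pm$ and all $2l$ steps are in distinct
positions. Let $\varphi_s$ be the indicator function of $G_{i-1}+s$, and put
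\[
\varphi=\sum_{s\in S^+}\varphi_s-\sum_{s\in S^-}\varphi_s .
\]
Any two of the chosen steps are at distance $2$ in the coset graph. So by
distance-regularity the inner products $\langle\varphi_s,\varphi_{s'}\rangle$
with $s\neq s'$ have a common value $\mu\geq0$, and
\[
\sum_{y\in G}\varphi(y)^2=2l(k_{i-1}-\mu)\leq2lk_{i-1}.
\]
On the other hand, since $2i\leq t\leq\rho$, equation \eqref{eq:psi} gives
\[
\sum_{y\in G}\varphi(y)\psi(x+y)=lk_{i-1}\big(\psi(i+1)-\psi(i-1)\big)
\geq2lk_{i-1}.
\]
The function $\varphi$ vanishes outside $B_i$, and $\psi(x+y)\leq2\de t$ for
$y\in B_i$. Also $|B_i|\leq2\de\sigma k_{i-1}$ by \eqref{eq:expand}. The
Cauchy--Schwarz inequality now gives
\[
(2lk_{i-1})^2\leq2lk_{i-1}\cdot2\de\sigma k_{i-1}\cdot(2\de t)^2,
\]
that is, $l\leq4\de^3t^2\sigma$. Hence $\sigma\sigma'\geq n/(8\de^4t^2)$. We have
$\de\leq3m$, and $t\leq2mn^{7/m}$ by Lemma~\ref{lem:t}, so
\[
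8\de^4t^2\leq2592\,m^6n^{14/m}\leq m^7n^{14/m}\leq n^{1/2}.
\]
Thus $\sigma\sigma'\geq n^{1/2}$, which forces $\sigma\geq n^{1/4}$.

Multiplying these inequalities for $i=1,\dots,\lfloor t/2\rfloor$, and noting
that $\lfloor t/2\rfloor\geq\rho/4-1\geq\rho/5$, we obtain
$|G|\geq n^{\rho/20}$. This completes the proof of Proposition~\ref{prop}. \qed

\begin{thebibliography}{99}

\bibitem{AM} N.~Alon and V.~D. Milman, $\lambda_1$, isoperimetric inequalities
for graphs, and superconcentrators, \emph{J. Combin. Theory Ser. B} 38 (1985),
73--88.

\bibitem{BH} R.~F. Bailey and D.~R. Hawtin, On the classification of binary
completely transitive codes with almost-simple top-group, arXiv:2012.08436.

\bibitem{Bhargava} M.~Bhargava, $P$-orderings and polynomial functions on
arbitrary subsets of Dedekind rings, \emph{J. Reine Angew. Math.} 490 (1997),
101--127.

\bibitem{Biggs} N.~L. Biggs, Potential theory on distance-regular graphs,
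\emph{Combin. Probab. Comput.} 2 (1993), 243--255.

\bibitem{BRZ01} J.~Borges, J.~Rif\`a and V.~A. Zinoviev, Nonexistence of
completely transitive codes with error-correcting capability $e>3$,
\emph{IEEE Trans. Inform. Theory} 47 (2001), 1619--1621.

\bibitem{BRZ08} J.~Borges, J.~Rif\`a and V.~A. Zinoviev, On non-antipodal binary
completely regular codes, \emph{Discrete Math.} 308 (2008), 3508--3525.

\bibitem{Survey} J.~Borges, J.~Rif\`a and V.~A. Zinoviev, On completely regular
codes, \emph{Probl. Inf. Transm.} 55 (2019), 1--45; arXiv:1703.08684.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{Delsarte} P.~Delsarte, An algebraic approach to the association schemes
of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{EZZ} T.~Etzion, X.~Zhang and W.~Zhong, There are no nontrivial perfect
codes in the Johnson scheme, arXiv:2609.23128.

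\bibitem{Gillespie} N.~I. Gillespie, A note on binary completely regular codes
with large minimum distance, arXiv:1210.6459.

\bibitem{GvT} J.-M. Goethals and H.~C.~A. van Tilborg, Uniformly packed codes,
\emph{Philips Res. Rep.} 30 (1975), 9--36.

\bibitem{Hoeffding} W.~Hoeffding, A class of statistics with asymptotically
normal distribution, \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{LP} R.~A. Liebler and C.~E. Praeger, Neighbour-transitive codes in
Johnson graphs, \emph{Des. Codes Cryptogr.} 73 (2014), 1--25.

\bibitem{Neumaier} A.~Neumaier, Completely regular codes, \emph{Discrete Math.}
106/107 (1992), 353--360.

\bibitem{NP} M.~Neunh\"offer and C.~E. Praeger, Sporadic neighbour-transitive
codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 72 (2014), 141--152.

\bibitem{Tietavainen} A.~Tiet\"av\"ainen, On the nonexistence of perfect codes
over finite fields, \emph{SIAM J. Appl. Math.} 24 (1973), 88--96.

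\bibitem{vT} H.~C.~A. van Tilborg, \emph{Uniformly Packed Codes}, Ph.D. thesis,
Eindhoven University of Technology, 1976.

\bibitem{Ward} H.~N. Ward, A bound for divisible codes, \emph{IEEE Trans.
Inform. Theory} 38 (1992), 191--194.

\bibitem{ZL} V.~A. Zinoviev and V.~K. Leontiev, The nonexistence of perfect
codes over Galois fields, \emph{Probl. Control Inform. Theory} 2 (1973),
123--132.

\end{thebibliography}

\end{document}
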